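\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indicator}[1]{\mathbf{1}\{#1\}}
\numberwithin{equation}{section}

\title{Markov counting models for conditionally independent binary responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crawford and Zelterman showed that a Markov counting process on $\{0,\ldots,n\}$ is a sum of $n$ exchangeable binary responses. We determine exactly when the responses are infinitely exchangeable, that is, independent given a shared random effect. For the response times, the necessary and sufficient condition is that two Hankel matrices of second differences of the rates be positive semidefinite. The same condition is necessary and sufficient for the final count to be mixed binomial at every level of exogenous risk and every scale of the rates. We construct the random effect from a L\'evy process, extend the characterization to arbitrary positive continuous time-varying rates, and identify the time-homogeneous pure birth processes that are Cox processes. In particular, the susceptible--infective model of household contagion has exactly the law of a logistic random-effect model with no contagion.

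\medskip
\noindent\emph{Keywords:} Bernoulli trials; contagion; de Finetti's theorem; frailty; Markov process; moment problem.
\end{abstract}

\section{Introduction}

Binary outcomes in a family or litter are often positively dependent, and there are two standard explanations. Under contagion, each affected unit raises the risk to the others. Under heterogeneity, the units share an unobserved risk, or frailty, and are independent once it is known. For unbounded counts it is classical that linear contagion and gamma heterogeneity can produce the same data (Lundberg, 1940; Feller, 1943). For a cluster of $n$ units, George and Bowman (1995) give a likelihood that covers every exchangeable law. Crawford and Zelterman (2015) model contagion directly, by a Markov process that counts affected units and has rate $\mu_k$ when $k$ are affected. Their main result is that this count is a sum of exchangeable Bernoulli variables. Conversely, every strictly positive distribution on $\{0,\ldots,n\}$ arises from some choice of rates (Faddy, 1997). Finite exchangeability is much weaker than conditional independence, so these results do not say which contagion models are also heterogeneity models.

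Several finer properties of these processes are known. Ball and Donnelly (1987) and Brown and Donnelly (1993) show that pairs of units are positively correlated when the risk per unaffected unit increases with $k$, and negatively correlated when it decreases. Liggett and Vandenberg-Rodes (2010) characterize the birth--death chains that preserve sums of independent Bernoulli and Poisson variables. The general question of when an exchangeable vector is conditionally independent and identically distributed (iid) is the infinite extendibility problem, surveyed by Mai (2020). The solved cases closest to ours are the Curie--Weiss model (Liggett, Steif and T\'oth, 2007) and the Marshall--Olkin distribution, whose frailty is a L\'evy subordinator (Mai and Scherer, 2009). Dependence in the Marshall--Olkin distribution comes from simultaneous failures. The response times of a Markov counting model have no ties. They follow the exchangeable load-sharing distribution, whose bivariate form is due to Freund (1961), and we know of no earlier solution of the extendibility problem for this family.

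In this work we solve that problem for every cluster size. The response times are conditionally iid if and only if the numbers $2\mu_{k+1}-\mu_k-\mu_{k+2}$ form a moment sequence, which can be checked from two Hankel matrices (Theorem~\ref{thm:main}). The same condition governs binary responses observed once, provided exogenous risk is a free parameter, and we show that this proviso cannot be removed. We first review the moment conditions for mixtures of binomial distributions. We then check our condition for the five models of Crawford and Zelterman, prove the characterization, and construct the frailty. Next we remove the assumptions of constant rates (Theorem~\ref{thm:time}) and bounded counts (Theorem~\ref{thm:cox}), and discuss ascertainment and unequal cluster sizes. Finally we reinterpret some published fits.

\section{Sums of conditionally independent Bernoulli variables}
\label{sec:sums}

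Let $Y$ be a sum of $n$ exchangeable Bernoulli variables. We call $Y$ \emph{mixed binomial} if it is Binomial$(n,p)$ given a random $p\in[0,1]$. In the notation of George and Bowman (1995), this says that the probability $\lambda_j$ that $j$ specified units are all affected equals $\E p^j$.

For $m\ge0$, let $\M_m\subset\mathbb{R}^{m+1}$ be the set of finite sums of vectors
\begin{equation}
\rho\,\big(x^ky^{m-k}\big)_{k=0}^m,\qquad \rho,x,y\ge0,
\label{eq:gen}
\end{equation}
where $0^0=1$. This is the convex cone generated by the compact curve $\big(u^k(1-u)^{m-k}\big)_k$, $0\le u\le1$, which lies in the hyperplane $\sum_k\binom mk w_k=1$. It is therefore closed, and contains all convergent integrals of its elements. It is also closed under coordinatewise products, and a block of consecutive coordinates of one of its elements lies in the corresponding smaller cone. By definition,
\[
Y\text{ is mixed binomial}\iff \Big(\Pr(Y=r)\Big/\tbinom nr\Big)_{r=0}^n\in\M_n .
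\]
The dual cone of $\M_m$ consists of the coefficient vectors of polynomials of degree at most $m$ that are non-negative on $[0,\infty)$. Each such polynomial is $s_0(x)+xs_1(x)$, where $s_0$ and $s_1$ are sums of squares of degrees at most $m$ and $m-1$ (Karlin and Studden, 1966, Chapter V). Hence $w\in\M_m$ if and only if
\begin{equation}
(w_{i+j})_{0\le i,j\le m/2}\quad\text{and}\quad(w_{i+j+1})_{0\le i,j\le (m-1)/2}\quad\text{are positive semidefinite.}
\label{eq:hankel}
\end{equation}

Write $(Dw)_k=2w_{k+1}-w_k-w_{k+2}$ for the negative second difference. For $m\ge2$,
\begin{equation}
-D\big(x^ky^{m-k}\big)_{k=0}^m=(x-y)^2\big(x^ky^{m-2-k}\big)_{k=0}^{m-2},
\label{eq:D}
\end{equation}
so $-D$ maps $\M_m$ into $\M_{m-2}$. We will use the following finite form of the classical correspondence between convolution semigroups and L\'evy--Khintchine exponents.

\begin{lemma}
\label{lem:LK}
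For $n\ge2$ and $c=(c_0,\ldots,c_n)\in\mathbb{R}^{n+1}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Dc\in\M_{n-2}$.
\item[(ii)] $c_k=a+bk-\sigma k^2-v_k$ for some real $a,b$, some $\sigma\ge0$ and some $v\in\M_n$.
\item[(iii)] $(e^{-tc_k})_k\in\M_n$ for every $t>0$.
\item[(iv)] There are $w(t)\in\M_n$ with $w_k(t)=1-tc_k+o(t)$ as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i) and write $Dc$ as a finite sum of vectors \eqref{eq:gen} with $m=n-2$. By \eqref{eq:D}, a term with $x\ne y$ is $D$ applied to $-\rho(x-y)^{-2}(x^ky^{n-k})_k$. A term with $x=y$ is a non-negative constant vector, and so is $D$ applied to a non-negative multiple of $(-k^2)_k$. The kernel of $D$ consists of the affine sequences, which gives (ii).

Assume (ii). The exponential series shows that $(e^{tv_k})_k\in\M_n$. If $N$ is standard normal, then $e^{t\sigma k^2}=\E\,(e^{\sqrt{2\sigma t}N})^k$, so this vector is in $\M_n$, as is $(e^{-t(a+bk)})_k$. Multiplying gives (iii), which clearly implies (iv). Under (iv), the vectors $-Dw(t)/t$ lie in $\M_{n-2}$ and converge to $Dc$, giving (i).
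\end{proof}

\subsection{Examples of mixed binomial models}

The binomial distribution has constant $p$, and the beta-binomial distribution with positive correlation has beta-distributed $p$. The model of Altham (1978) has $\Pr(Y=r)\propto\binom nr x^r\theta^{r(n-r)}$. For $\theta\le1$ it is mixed binomial, by Lemma~\ref{lem:LK} with $c_r=r(n-r)$; this is the familiar Gaussian representation of the Curie--Weiss model. In these examples the probabilities are simple enough to be inspected directly. The probabilities of a counting process are alternating sums of exponentials, so we seek a condition on its rates.

\section{Markov counting processes}
\label{sec:counting}

Fix $n\ge2$ and rates $\mu_0,\ldots,\mu_{n-1}>0$, and put $\mu_n=0$. Let $X(t)$ start at $0$ and jump from $k$ to $k+1$ at rate $\mu_k$, and write $P_{0r}(t)=\Pr(X(t)=r)$. The embedding of Crawford and Zelterman (2015) assigns the $n$ arrival times to the $n$ units by an independent uniform permutation. Let $\tau_i$ be the time assigned to unit $i$. Its binary response at time $t$ is $\indicator{\tau_i\le t}$, and the responses sum to $X(t)$. The joint density of the $\tau_i$ is symmetric and continuous on $[0,\infty)^n$, and for $0=t_0\le t_1\le\cdots\le t_n$ it is
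\begin{equation}
f(t_1,\ldots,t_n)=\frac{\mu_0\cdots\mu_{n-1}}{n!}\exp\Big[-\sum_{k=0}^{n-1}\mu_k(t_{k+1}-t_k)\Big].
\label{eq:density}
\end{equation}
We call the $\tau_i$ \emph{conditionally iid} if their joint law is $\E M^{\otimes n}$ for some random probability measure $M$. By de Finetti's theorem, this holds exactly when they can be extended to an infinite exchangeable sequence. In that case $X(t)$ is mixed binomial, with $p=M([0,t])$.

The relevant condition on $\mu=(\mu_0,\ldots,\mu_n)$ turns out to be
\begin{equation}
D\mu=\big(2\mu_{k+1}-\mu_k-\mu_{k+2}\big)_{k=0}^{n-2}\in\M_{n-2}.
\tag{C}\label{eq:C}
\end{equation}
By \eqref{eq:hankel}, it requires two matrices of order about $n/2$ to be positive semidefinite. For $n=2$ or $3$ it says that $\mu$ is concave. For $n=4$ it says that $\mu$ is concave and $(D\mu)_0(D\mu)_2\ge(D\mu)_1^2$.

\subsection{Examples of models for $\mu_k$}
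\label{sec:examples}

We check \eqref{eq:C} for the models proposed by Crawford and Zelterman. We use the formula
\begin{equation}
z^\gamma=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\frac{z}{z+u}\,u^{\gamma-1}\dd u,\qquad z\ge0,\quad0<\gamma<1 .
\label{eq:power}
\end{equation}
Since $1/(k+u)=\int_0^1x^{k+u-1}\dd x$, the vectors $\big(1/(k+u)\big)_k$ and $\big(1/(n-k+u)\big)_k$ belong to $\M_n$ for every $u>0$.

\subsubsection{Susceptible}

Let $\mu_k=\alpha(n-k)^\gamma$ with $\alpha,\gamma>0$. If $\gamma=1$, the units are independent and $D\mu=0$. If $\gamma<1$, write $(n-k)/(n-k+u)=1-u/(n-k+u)$ in \eqref{eq:power}; then \eqref{eq:D} gives \eqref{eq:C}. If $\gamma>1$, the rates are strictly convex and \eqref{eq:C} fails.

When $\gamma>1$, $X(t)$ is in fact not mixed binomial at any $t>0$. The hazard to a unit is $\mu_0/n$ until the first arrival and strictly smaller afterwards. Hence $\Pr(\tau_1>t)^n>e^{-\mu_0t}=P_{00}(t)$, whereas Jensen's inequality gives the reverse inequality for a mixed binomial count.

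\subsubsection{Infectivity}

Let $\mu_k=\beta k^\eta(n-k)^\gamma$ for $m\le k<n$, with $\beta>0$ and $\eta,\gamma\ge0$. The process starts with a fixed number $m\ge1$ of affected units, so we apply \eqref{eq:C} to $(\mu_m,\ldots,\mu_n)$. The condition holds for every $n\ge m+2$ if and only if $\eta\le1$ and $\gamma\le1$.

To see this, note that for $u,v>0$,
\[
\frac{k}{k+u}\cdot\frac{n-k}{n-k+v}=1-\frac{u(n+u)}{n+u+v}\cdot\frac1{k+u}-\frac{v(n+v)}{n+u+v}\cdot\frac1{n-k+v}.
\]
By \eqref{eq:D}, this sequence satisfies \eqref{eq:C}. Integrating by means of \eqref{eq:power} proves \eqref{eq:C} for $\eta,\gamma\in(0,1)$, and the endpoints follow because the cone is closed. Conversely, as $n\to\infty$,
\[
\frac{(D\mu)_m}{\beta n^\gamma}\to2(m+1)^\eta-m^\eta-(m+2)^\eta,
\qquad
\frac{(D\mu)_{n-2}}{\beta n^\eta}\to2-2^\gamma .
\]
The first limit is negative when $\eta>1$, and the second when $\gamma>1$.

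\subsubsection{Combined}

Let $\mu_k=(n-k)(\alpha+\beta k)$, where $\alpha>0$ is the exogenous risk and $\beta\ge0$ the infectivity. Every coordinate of $D\mu$ equals $2\beta$, so \eqref{eq:C} holds for all $n$, $\alpha$ and $\beta$.

\subsection{The connection with frailty models}
\label{sec:connection}

\begin{theorem}
\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The rates satisfy \eqref{eq:C}.
\item[(b)] The response times $\tau_1,\ldots,\tau_n$ are conditionally iid.
\item[(c)] For any three inspection times, the $n$ variables recording which of the four resulting intervals contains $\tau_i$ are conditionally iid.
\item[(d)] For all $\alpha\ge0$ and $\beta>0$, the count at time $1$ of the process with rates $\alpha(n-k)+\beta\mu_k$ is mixed binomial.
\end{enumerate}
\end{theorem}

The frailty is constructed in the proof. The construction rests on the calculation that gives the integer moments of exponential functionals of L\'evy processes (see Bertoin and Yor, 2005).

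\begin{proof}
\emph{(a) implies (b).} Apply Lemma~\ref{lem:LK}(ii) to $\mu$. Separating the terms \eqref{eq:gen} with $x=0$, we can write $v_k=\delta\indicator{k=0}+\sum_\ell\nu_\ell y_\ell^{n-k}$, where the sum is finite and $\delta,\nu_\ell,y_\ell\ge0$. Put $\mu_0^*=\mu_0+\delta$ and $\mu_k^*=\mu_k$ for $k\ge1$. Since $\mu_n=0$, there are a real $b$ and $\sigma\ge0$ such that
\[
\mu^*_{n-j}=bj-\sigma j^2+\sum_\ell\nu_\ell(1-y_\ell^j),\qquad j=0,\ldots,n .
\]
Let $W$ be a standard Brownian motion and $N_\ell$ a Poisson process of rate $\nu_\ell$, all independent, and define
\[
L_t=\exp\big(\sqrt{2\sigma}\,W_t-bt\big)\prod_\ell y_\ell^{N_\ell(t)},\qquad A=\int_0^\infty L_t\dd t .
\]
Then $\E L_t^j=\exp(-t\mu^*_{n-j})$. If $0=t_0\le t_1\le\cdots\le t_n$, the multiplicative increment of $L$ over $(t_k,t_{k+1}]$ occurs $n-k$ times in $L_{t_1}\cdots L_{t_n}$. These increments are independent, so
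\begin{equation}
\E\,L_{t_1}\cdots L_{t_n}=\exp\Big[-\sum_{k=0}^{n-1}\mu_k^*(t_{k+1}-t_k)\Big].
\label{eq:product}
\end{equation}
Integration gives $\E A^n=n!/(\mu_0^*\cdots\mu_{n-1}^*)<\infty$. Also $A>0$, because $L$ is positive near $0$.

Reweight the law of $L$ by $A^n/\E A^n$ and, given $L$, draw $n$ independent times from the density $L_t/A$. Their joint density is $\E L_{t_1}\cdots L_{t_n}/\E A^n$. By \eqref{eq:product}, this is \eqref{eq:density} with $\mu_0^*$ in place of $\mu_0$.

Now add to all $n$ times one independent delay $\Delta$, which is $0$ with probability $\mu_0/\mu_0^*$ and otherwise Exponential$(\mu_0)$. Only the first waiting time changes, and its Laplace transform becomes
\[
\Big(\frac{\mu_0}{\mu_0^*}+\frac{\delta}{\mu_0^*}\cdot\frac{\mu_0}{\mu_0+s}\Big)\frac{\mu_0^*}{\mu_0^*+s}=\frac{\mu_0}{\mu_0+s}.
\]
The delayed times therefore have density \eqref{eq:density}, and they are iid given $(L,\Delta)$.

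\emph{(b) implies (c)} is immediate.

\emph{(c) implies (a).} Take inspection times $\epsilon<t<t+\epsilon$, and let $I=(0,\epsilon]$ and $J=(t,t+\epsilon]$. By (c) there are random $p_I,p_J\ge0$ with
\[
\Pr(\tau_1,\ldots,\tau_k\in I,\ \tau_{k+1},\ldots,\tau_n\in J)=\E\,p_I^kp_J^{n-k},\qquad k=0,\ldots,n .
\]
This vector lies in $\M_n$. Divide it by $\epsilon^n$ and let $\epsilon\downarrow0$. By \eqref{eq:density}, the limit is a positive multiple of $(e^{-t\mu_k})_k$. Since $t$ is arbitrary, Lemma~\ref{lem:LK} gives (a).

\emph{(a) implies (d).} The rates $\alpha(n-k)+\beta\mu_k$ have negative second differences $\beta D\mu$. They therefore satisfy (a), and hence (b).

\emph{(d) implies (a).} Let $P^{\alpha,\beta}_{0r}$ be the probability of $r$ arrivals by time $1$ under the rates in (d). Put $t_0=0$ and $t_{r+1}=1$. Since $\sum_{k=0}^r(n-k)(t_{k+1}-t_k)=n-r+t_1+\cdots+t_r$, integration over the arrival times gives
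\begin{multline*}
e^{\alpha(n-r)}P^{\alpha,\beta}_{0r}=\prod_{k=0}^{r-1}\big(\alpha(n-k)+\beta\mu_k\big)\\
\times\int_{0<t_1<\cdots<t_r<1}\exp\Big[-\alpha\sum_{i=1}^rt_i-\beta\sum_{k=0}^r\mu_k(t_{k+1}-t_k)\Big]\dd t_1\cdots\mathrm{d}t_r .
\end{multline*}
Substitute $t_i=s_i/\alpha$ and let $\alpha\to\infty$. By dominated convergence, the right side tends to $\binom nr e^{-\beta\mu_r}$. By (d), the vector $\big(e^{\alpha(n-r)}P^{\alpha,\beta}_{0r}/\binom nr\big)_r$ is a coordinatewise product of two elements of $\M_n$. Its limit $(e^{-\beta\mu_r})_r$ thus lies in $\M_n$ for every $\beta>0$, and Lemma~\ref{lem:LK} gives (a).
\end{proof}

It is natural to ask whether (d) with $\alpha=0$ alone implies the other statements. It does not.

\begin{proposition}
\label{prop:sharp}
For every $n\ge3$ there are rates that violate \eqref{eq:C} but make $X(t)$ mixed binomial for every $t>0$.
\end{proposition}

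\begin{proof}
Take $\mu_k=k+1$ for $k\le n-2$ and $\mu_{n-1}=n+\epsilon$. Then $(D\mu)_{n-3}=-\epsilon$, so \eqref{eq:C} fails for $\epsilon>0$. Let $z=1-e^{-t}$. When $\epsilon=0$ we have a stopped Yule process, with $P_{0r}(t)=(1-z)z^r$ for $r<n$ and $P_{0n}(t)=z^n$. Increasing $\epsilon$ changes only the last two probabilities, and
\[
P_{0,n-1}(t)=(n-1)e^{-t}\int_0^t\big(1-e^{-(t-v)}\big)^{n-2}e^{-(n-1+\epsilon)v}\dd v .
\]
The integral decreases in $\epsilon$. The substitution $u=(n-1+\epsilon)v$ shows that its product with $n-1+\epsilon$ increases in $\epsilon$. Hence $P_{0,n-1}(t)=\theta(1-z)z^{n-1}$ with $(n-1)/(n-1+\epsilon)\le\theta\le1$, and $P_{0n}(t)\ge z^n$. It follows that, for some $c\ge0$,
\[
\frac{P_{0r}(t)}{\binom nr}=(1-z)z^r\bigg[\binom nr^{-1}-\frac{1-\theta}{n}\indicator{r=n-1}\bigg]+c\,\indicator{r=n}.
\]
The vector $\binom nr^{-1}=(n+1)\int_0^1u^r(1-u)^{n-r}\dd u$ has strictly positive inner product with every nonzero element of the dual cone, so it is interior to $\M_n$. For small $\epsilon$ the bracket therefore lies in $\M_n$ for all $t$ at once. The vectors $(z^r)_r$ and $(\indicator{r=n})_r$ also lie in $\M_n$, which completes the proof.
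\end{proof}

\subsubsection{The frailty in the combined model}

For the combined model, the reweighting in the proof of Theorem~\ref{thm:main} can be avoided.

\begin{proposition}
\label{prop:combined}
Let $\alpha,\beta>0$. Let $\Lambda_0$ have the gamma distribution with shape $\alpha/\beta$ and scale $\beta$, let $W$ be an independent standard Brownian motion, and set
\[
\xi_t=(\alpha+n\beta)t+\sqrt{2\beta}\,W_t,\qquad O_t=\Lambda_0\int_0^te^{\xi_s}\dd s .
\]
Given $O$, let $\tau_1,\ldots,\tau_n$ be independent with distribution function $O_t/(1+O_t)$. Then the $\tau_i$ have density \eqref{eq:density} with $\mu_k=(n-k)(\alpha+\beta k)$. In particular, the combined model at time $1$ is the logistic random-intercept model
\begin{equation}
\operatorname{logit}p=\log\Lambda_0+\log\int_0^1e^{\xi_s}\dd s .
\label{eq:logit}
\end{equation}
\end{proposition}

The hazard appearing in the proof is the stochastic logistic diffusion, and the argument is close in spirit to the identities of Matsumoto and Yor (2001) for Brownian motions with opposite drifts.

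\begin{proof}
The conditional hazard is $\Lambda_t=\Lambda_0e^{\xi_t}/(1+O_t)$, so
\begin{equation}
\xi_t=\log(\Lambda_t/\Lambda_0)+\int_0^t\Lambda_s\dd s .
\label{eq:xi}
\end{equation}
Thus $\log\Lambda_t$ is a non-explosive diffusion with drift $\alpha+n\beta-e^y$ at $y$ and infinitesimal variance $2\beta$. A one-dimensional diffusion is reversible with respect to its speed measure (It\^o and McKean, 1965, Section 4.11). Here that measure has density proportional to $\exp[((\alpha+n\beta)y-e^y)/\beta]$. Hence $\Lambda$ is stationary and reversible when $\Lambda_0$ is gamma with shape $\alpha/\beta+n$ and scale $\beta$. Write $\E^*$ for expectation under this initial law.

The actual initial law has density $H\lambda^{-n}$ with respect to the stationary one, where
\[
H=\prod_{k=0}^{n-1}(\alpha+\beta k)=\frac{\mu_0\cdots\mu_{n-1}}{n!}.
\]
With $\chi_t=\log(\Lambda_t/\Lambda_0)-\int_0^t\Lambda_s\dd s$, the joint density of the $\tau_i$ is therefore
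\[
\E\prod_{i=1}^n\Lambda_{t_i}\exp\Big[-\int_0^{t_i}\Lambda_s\dd s\Big]=H\,\E^*\prod_{i=1}^ne^{\chi_{t_i}} .
\]
Fix $T\ge\max_it_i$, and define $\xi'$ by \eqref{eq:xi} from the reversed path $\Lambda'_s=\Lambda_{T-s}$. Then $\chi_t=\xi'_{T-t}-\xi'_T$. Under the stationary law, $\xi'$ is distributed as $\xi$ on $[0,T]$, so $\chi$ is distributed as $-\xi$ there. Finally,
\[
\E e^{-j\xi_t}=\exp\big[-tj\big(\alpha+\beta(n-j)\big)\big]=e^{-t\mu_{n-j}},
\]
and the calculation \eqref{eq:product} yields \eqref{eq:density}.
\end{proof}

\subsection{Rates that vary in time}
\label{sec:time}

Now let $\mu_0(s),\ldots,\mu_{n-1}(s)$ be positive continuous functions on a follow-up period $[0,1]$, with $\mu_n=0$. A unit that is unaffected at time $1$ receives $\tau_i=\infty$. The response times then lie in the compact space $S=[0,1]\cup\{\infty\}$, in which $\infty$ is isolated. For $r=0,\ldots,n$ and $s\le t$, define
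\[
H_r(s)=\prod_{k=0}^{r-1}\frac{\mu_k(s)}{n-k},\qquad
w_r(s,t)=\frac{H_r(s)}{H_r(t)}\exp\Big[-\int_s^t\mu_r(u)\dd u\Big].
\]

\begin{theorem}
\label{thm:time}
The response times are conditionally iid if and only if $H(1)\in\M_n$ and $w(s,t)\in\M_n$ for all $0\le s<t\le1$. For continuously differentiable rates, the condition on $w$ holds if and only if the adjusted rates
\[
\tilde\mu_r(s)=\mu_r(s)+\sum_{k=0}^{r-1}\frac{\mu_k'(s)}{\mu_k(s)},\qquad r=0,\ldots,n,
\]
satisfy $D\tilde\mu(s)\in\M_{n-2}$ for every $s$.
\end{theorem}

For comparison, Lundberg's (1940) equation $\mu_{r+1}=\mu_r-\mu_r'/\mu_r$ for the rates of a mixed Poisson process says that $\tilde\mu_r$ does not depend on $r$.

\begin{proof}
Equip $S$ with Lebesgue measure plus a unit mass at $\infty$, and write $|I|$ for the measure of $I\subset S$. The joint density $f$ of the response times is symmetric and continuous on $S^n$. Suppose its finite arguments are $t_1\le\cdots\le t_r$, and put $t_0=0$ and $t_{r+1}=1$. Then
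\begin{equation}
f=\prod_{k=0}^{r-1}\frac{\mu_k(t_{k+1})}{n-k}\,\exp\Big[-\sum_{k=0}^r\int_{t_k}^{t_{k+1}}\mu_k(u)\dd u\Big]
=H_r(1)\prod_{k=0}^rw_k(t_k,t_{k+1}).
\label{eq:ftime}
\end{equation}

Suppose the joint law is $\E M^{\otimes n}$. For sets $I,J\subset S$ of positive measure, the vector $\big(\E M(I)^kM(J)^{n-k}|I|^{-k}|J|^{k-n}\big)_k$ lies in $\M_n$. If $I$ and $J$ are intervals shrinking to $s$ and $t$, its $k$th coordinate tends to $H_n(1)w_0(0,s)w_k(s,t)w_n(t,1)$. If $I$ shrinks to $1$ and $J=\{\infty\}$, it tends to $w_0(0,1)H_k(1)$. This proves necessity.

For sufficiency, fix $N$ and let $s_i=i/N$. Choose independent non-negative random pairs $(x_i,y_i)$, each taking finitely many values, such that for $k=0,\ldots,n$,
\[
\E x_i^ky_i^{n-k}=w_k(s_{i-1},s_i)\quad(1\le i\le N),\qquad \E x_{N+1}^ky_{N+1}^{n-k}=H_k(1).
\]
Let $M_N$ be the random finite measure with density $y_1\cdots y_i\,x_{i+1}\cdots x_{N+1}$ on $(s_{i-1},s_i]$ and mass $y_1\cdots y_{N+1}$ at $\infty$. At a point of $S^n$ with $r$ finite coordinates, $K_i$ of which are at most $s_{i-1}$, the measure $\E M_N^{\otimes n}$ has density
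\[
H_r(1)\prod_{i=1}^Nw_{K_i}(s_{i-1},s_i).
\]
Because $w_k(s,t)w_k(t,u)=w_k(s,u)$, this is \eqref{eq:ftime} with each finite argument rounded up to the grid. It converges uniformly to $f$ as $N\to\infty$.

Normalizing $M_N$, we may write $\E M_N^{\otimes n}=\int P^{\otimes n}\,\pi_N(\mathrm{d}P)$. Here $\pi_N$ is a finite measure on the weakly compact space of probability measures on $S$, and its total mass tends to $1$. Along a subsequence, $\pi_N$ converges weakly to a probability measure $\pi$. The map $P\mapsto P^{\otimes n}$ is continuous, so the joint law of the response times is $\int P^{\otimes n}\,\pi(\mathrm{d}P)$.

For continuously differentiable rates, $w_r(s,t)=\exp[-\int_s^t\tilde\mu_r(u)\dd u]$. If $D\tilde\mu(u)\in\M_{n-2}$ for all $u$, then $w(s,t)\in\M_n$ by Lemma~\ref{lem:LK}(iii). The converse follows from Lemma~\ref{lem:LK}(iv) on letting $t\downarrow s$, and by continuity at $s=1$.
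\end{proof}

\begin{corollary}
\label{cor:time}
Let $n\ge4$ and $\mu_k(s)=(n-k)\big(\alpha(s)+\beta(s)k\big)$, where $\alpha$ and $\beta$ are positive and continuously differentiable. The response times are conditionally iid if and only if $\alpha(s)/\beta(s)$ is non-decreasing.
\end{corollary}

\begin{proof}
The vector $H(1)$ consists of moments of a gamma distribution, so it lies in $\M_n$. With $\rho=\alpha/\beta$ we have $\mu_k'/\mu_k=\beta'/\beta+\rho'/(\rho+k)$, and hence
\[
(D\tilde\mu)_k=2\beta+\rho'\int_0^1x^{\rho+k-1}(1-x)\dd x .
\]
This vector is in $\M_{n-2}$ when $\rho'\ge0$. When $\rho'<0$, applying $-D$ to it gives strictly negative coordinates, so by \eqref{eq:D} it is not.
\end{proof}

\subsection{Unbounded counts}

For a process on all the non-negative integers, the analogue of a conditionally iid sample is a Cox process, that is, a Poisson process with a random mean measure. Kingman (1964) characterized the renewal processes that are Cox processes. The next theorem does the same for pure birth processes. The linear contagion of Lundberg and Feller is the case in which $\rho$ is concentrated at $1$.

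\begin{theorem}
\label{thm:cox}
A non-explosive Markov counting process started at $0$, with constant positive rates $\mu_0,\mu_1,\ldots$, is a Cox process if and only if there is a finite measure $\rho$ on $[0,1]$ such that
\[
\mu_{k+1}-\mu_k=\int x^k\,\rho(\mathrm{d}x),\qquad k=0,1,\ldots .
\]
\end{theorem}

\begin{proof}
Suppose the process is Cox with random mean measure $M$. Fix $n\ge2$, and take $I=(0,\epsilon]$ and $J=(t,t+\epsilon]$ with $\epsilon<t$. Let $Q_k$ be the probability of $k$ arrivals in $I$, $n-k$ in $J$, and none in between. Then
\[
k!\,(n-k)!\,Q_k=\E\big[e^{-M((0,t+\epsilon])}M(I)^kM(J)^{n-k}\big],
\]
and this vector lies in $\M_n$. After division by $\epsilon^n$, its $k$th coordinate tends to $\mu_0\cdots\mu_{n-1}e^{-t\mu_k}$ as $\epsilon\downarrow0$. By Lemma~\ref{lem:LK}, every initial segment of the sequence $D\mu$ satisfies \eqref{eq:hankel}. Stieltjes' solution of the moment problem then gives a measure $\nu$ on $[0,\infty)$ with $(D\mu)_k=\int x^k\,\nu(\mathrm{d}x)$.

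Thus $\mu$ is concave and positive, so its increments decrease to a limit $b\ge0$. Consequently $\sum_k(D\mu)_k<\infty$, the measure $\nu$ is carried by $[0,1)$, and
\[
\mu_{k+1}-\mu_k=b+\sum_{i\ge k}(D\mu)_i=b+\int\frac{x^k}{1-x}\,\nu(\mathrm{d}x).
\]
This has the required form.

Conversely, suppose $\rho$ exists, so that $(D\mu)_k=\int x^k(1-x)\,\rho(\mathrm{d}x)$. Stopping the process at its $n$th arrival replaces $\mu_n$ by $0$. This adds a positive multiple of $(0,\ldots,0,1)\in\M_{n-2}$ to $\big((D\mu)_k\big)_{k=0}^{n-2}$, so the stopped process satisfies \eqref{eq:C}. By Theorem~\ref{thm:main}, the first $n$ arrivals form an iid sample from some random probability measure $M_n$.

Let $g\ge0$ be continuous with compact support, and put $U=\int(1-e^{-g})\dd M_n\in[0,1]$. The Laplace functional at $g$ of the first $n$ arrivals is $\E(1-U)^n$, and that of the Cox process with mean measure $nM_n$ is $\E e^{-nU}$. They differ by at most $1/n$. Since the counting process is non-explosive, these Cox processes converge to it in distribution. A limit in distribution of Cox processes is a Cox process (Kallenberg, 2017, Chapter 4).
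\end{proof}

\subsection{Ascertainment and different cluster sizes}
\label{sec:sizes}

Crawford and Zelterman allow for ascertainment through $m$ affected members by starting the process at $m$. Theorem~\ref{thm:main} then applies to the remaining $n-m$ units, with rates $(\mu_m,\ldots,\mu_n)$. If the full vector of rates satisfies \eqref{eq:C}, so does this block.

The frailties constructed above depend on $n$. This is unavoidable, because a frailty common to two cluster sizes would make the two models marginally compatible in the sense of Pang and Kuk (2007). Brigo, Mai and Scherer (2013) show that requiring the Markov property of every subgroup forces the Marshall--Olkin distribution. In our setting, two sizes and one-time distributions already force independence.

\begin{proposition}
\label{prop:sizes}
Consider Markov counting models with constant positive rates for clusters of sizes $1\le n<n'$. Suppose that, for every $t>0$, the responses of $n$ units of the larger cluster have the same joint law as those of the smaller cluster. Then in both models the response times are independent and exponential, with the same rate.
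\end{proposition}

\begin{proof}
Let $h_k=\mu_k/(n-k)$ be the hazard per unaffected unit in the smaller model, and let $\bar h_k$ be its counterpart in the larger. As $t\downarrow0$, the probability that $r$ specified units are affected is asymptotic to $h_0\cdots h_{r-1}t^r$. Hence $h_k=\bar h_k$ for $k<n$. Put $a=h_0$.

The probability that $i\ge1$ specified units are unaffected is $F_i(t)=\sum_k\binom{n-k}i\binom ni^{-1}P_{0k}(t)$. The forward equation gives
\[
F_i'(t)+iaF_i(t)=i\sum_{k=0}^{n-i}(a-h_k)\binom{n-k}i\binom ni^{-1}P_{0k}(t).
\]
The functions $P_{0k}$ are linearly independent, since $P_{0k}$ vanishes to order exactly $k$ at $0$. Therefore $F_i(t)=e^{-iat}$ for all $t$ if and only if $h_k=a$ for all $k\le n-i$. The same statement holds in the larger model, with $n'$ and $\bar h_k$.

Suppose $h_k=a$ for $k\le K$, where $K\le n-1$; this is true for $K=0$. Taking $i=n-K$ in both models gives $\bar h_k=a$ for $k\le K+n'-n$. If $K<n-1$, it follows that $h_{K+1}=a$. By induction we reach $K=n-1$, where all $h_k$ and $\bar h_k$ equal $a$.
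\end{proof}

\section{Applications}

We use the estimates reported by Crawford and Zelterman (2015). No refitting is needed, since the equivalences are identities between distributions.

\subsection{Pulmonary fibrosis and childhood mortality}

The combined model has $(\hat\alpha,\hat\beta)=(0.275,0.300)$ for pulmonary fibrosis in siblings, and $(0.123,0.159)$ for childhood mortality in Brazil. By Proposition~\ref{prop:combined}, each fit is also a fit of the random-intercept model \eqref{eq:logit}, with the same likelihood. The gamma shape parameters are $0.92$ and $0.77$, respectively. A positive estimate of $\beta$ therefore cannot by itself separate transmission from a shared household risk whose distribution may depend on family size. Recording the onset times would not help, since the two models give them the same joint law.

The susceptible model has $\hat\gamma=1.163$ and $1.716$ in these datasets. By Section~\ref{sec:examples}, these fitted distributions are not mixed binomial for any family of two or more.

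\subsection{Childhood cancer and developmental toxicity}

In the childhood cancer data, the fitted susceptible model has $\hat\gamma=0.433$, and the fitted infectivity model has $\hat\eta<0.001$ and $\hat\gamma=0.434$. Both satisfy \eqref{eq:C}, so both are frailty models. In the herbicide experiment, $\alpha$ and $\beta$ depend on dose, and Proposition~\ref{prop:combined} applies at each dose. The gamma shape $\hat\alpha/\hat\beta$ falls from about $2.0$ in controls to $0.19$ at $90$ mg/kg. The apparent growth of infectivity with dose can equally be read as growth in the variation of risk between dams.

\section{Discussion}

Every Markov counting model has exchangeable responses. Theorems~\ref{thm:main}--\ref{thm:cox} say exactly when it can also be generated with no interaction between units, for constant rates, time-varying rates and unbounded counts. They also indicate what evidence could exclude a shared frailty. At a fixed cluster size, and with onset times observed, the rates must violate \eqref{eq:C} or the conditions of Theorem~\ref{thm:time}. By Corollary~\ref{cor:time}, this happens in the combined model with $n\ge4$ precisely when infectivity rises relative to exogenous risk at some time. Otherwise one needs further assumptions, such as a frailty law that is the same for all cluster sizes.

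Two questions are not settled here. First, Proposition~\ref{prop:sharp} shows that being mixed binomial at each single time, with no added exogenous risk, is strictly weaker than \eqref{eq:C}. We have no criterion for this weaker property beyond applying \eqref{eq:hankel} at every time. In particular, we do not know whether it holds for the infectivity model with $\eta>1$ and $\gamma\le1$. Second, our necessity arguments use the joint density of the response times, and do not cover processes with simultaneous arrivals.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Altham, P. M. E. (1978). Two generalizations of the binomial distribution. \emph{Applied Statistics} 27, 162--167.

Ball, F. and Donnelly, P. (1987). Interparticle correlation in death processes with application to variability in compartmental models. \emph{Advances in Applied Probability} 19, 755--766.

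Bertoin, J. and Yor, M. (2005). Exponential functionals of L\'evy processes. \emph{Probability Surveys} 2, 191--212.

Brigo, D., Mai, J.-F. and Scherer, M. (2013). Consistent iterated simulation of multi-variate default times: a Markovian indicators characterization. arXiv:1306.0887.

Brown, T. C. and Donnelly, P. (1993). On conditional intensities and on interparticle correlation in non-linear death processes. \emph{Advances in Applied Probability} 25, 255--260.

Crawford, F. W. and Zelterman, D. (2015). Markov counting models for correlated binary responses. \emph{Biostatistics} 16, 427--440. arXiv:1305.1656.

Faddy, M. J. (1997). Extended Poisson process modelling and analysis of count data. \emph{Biometrical Journal} 39, 431--440.

Feller, W. (1943). On a general class of ``contagious'' distributions. \emph{Annals of Mathematical Statistics} 14, 389--400.

Freund, J. E. (1961). A bivariate extension of the exponential distribution. \emph{Journal of the American Statistical Association} 56, 971--977.

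George, E. O. and Bowman, D. (1995). A full likelihood procedure for analysing exchangeable binary data. \emph{Biometrics} 51, 512--523.

It\^o, K. and McKean, H. P. (1965). \emph{Diffusion Processes and Their Sample Paths}. Springer.

Kallenberg, O. (2017). \emph{Random Measures, Theory and Applications}. Springer.

Karlin, S. and Studden, W. J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.

Kingman, J. F. C. (1964). On doubly stochastic Poisson processes. \emph{Proceedings of the Cambridge Philosophical Society} 60, 923--930.

Liggett, T. M., Steif, J. E. and T\'oth, B. (2007). Statistical mechanical systems on complete graphs, infinite exchangeability, finite extensions and a discrete finite moment problem. \emph{Annals of Probability} 35, 867--914.

Liggett, T. M. and Vandenberg-Rodes, A. (2010). Stability on $\{0,1,2,\ldots\}^S$: birth-death chains and particle systems. arXiv:1009.4899.

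Lundberg, O. (1940). \emph{On Random Processes and Their Application to Sickness and Accident Statistics}. Almqvist and Wiksell.

Mai, J.-F. (2020). The infinite extendibility problem for exchangeable real-valued random vectors. \emph{Probability Surveys} 17, 677--753. arXiv:1907.04054.

Mai, J.-F. and Scherer, M. (2009). L\'evy-frailty copulas. \emph{Journal of Multivariate Analysis} 100, 1567--1585.

Matsumoto, H. and Yor, M. (2001). A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration. \emph{Osaka Journal of Mathematics} 38, 383--398.

Pang, Z. and Kuk, A. Y. C. (2007). Test of marginal compatibility and smoothing methods for exchangeable binary data with unequal cluster sizes. \emph{Biometrics} 63, 218--227.

\endgroup
\end{document}
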